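\documentclass[aps,pre,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\dd}{\partial}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
In three-dimensional excitable media such as the heart, waves turn around surfaces of conduction block. Arno, Kabus and Dierckx described these surfaces as phase defects bounded by pivot curves, and identified twistons as the points where the edge of a wave front crosses a pivot curve. Here, we prove that twistons carry a conserved integer charge $N$. We first show that pivot curves and the joints of branching defects together form a conserved half-integer current. The signed number of twistons on this current is the degree of a map to the three-sphere, built from the first two circular moments of the phase. It survives all events in which at most three phases meet, except when three phases become equally spaced on the cycle. For unbranched defects, $N$ is the only invariant, and linking numbers of the pivot curves give the exact minimal number of twistons. It follows that a M\"obius scroll has an odd number of head twistons and is topologically protected. We also obtain a necessary and sufficient condition for a periodic, unbranched pattern on the surface of the medium to have an unbranched continuation into the bulk.
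\end{abstract}

\title{Twistons carry a conserved charge: topological classification of phase defect surfaces in excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Motivation}

Heart muscle, nervous tissue and several chemical reactions support waves that leave a refractory zone in their wake. A wave that runs into such a zone is blocked and has to travel around it. In the heart, this detour can close on itself and sustain an arrhythmia. Since most recordings reach only the inner and outer surfaces of the cardiac wall, it is useful to have constraints on the hidden pattern that hold for any reaction kinetics.

Arno, Kabus and Dierckx \cite{Arno:strings} proposed a framework for this purpose. In it, conduction blocks are surfaces, on which lie three kinds of preserved curves: heads, tails and pivots. A twiston is a crossing of a head with a pivot. These authors also constructed a scroll wave around a M\"obius band and predicted branching defects. Their work leaves several questions open. Conservation of pivot charge was argued only in the absence of branching. No law was given for the number of twistons. It was not determined which defect surfaces can occur, which ones can evolve into each other, or which surface recordings are compatible with an unbranched interior.

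We answer these questions in the limit of thin defects. The central result is that the signed number of twistons is a topological degree, of the same type as the baryon number in Skyrme's model \cite{Skyrme}.

\subsection{Outline}

The rest of this introduction reviews earlier work. Sec.~\ref{sec:methods} specifies the patterns considered and the mathematical tools. In Sec.~\ref{sec:charges}, we extend pivot conservation to arbitrary branching (Theorem~\ref{th:current}) and define the twiston number. Sec.~\ref{sec:3D} contains the main results. The twiston number is a degree (Theorem~\ref{th:degree}) and is conserved (Theorem~\ref{th:cons}). For unbranched defects, it is the only invariant (Theorem~\ref{th:complete}) and can be read off from the shape of the defect (Theorem~\ref{th:link}). Applications follow in Sec.~\ref{sec:appl}, a discussion in Sec.~\ref{sec:discussion} and conclusions in Sec.~\ref{sec:conclusion}.

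\subsection{Brief review of topological constraints on scroll waves}

Classical theory assigns to each point a phase $\phi$ on the excitation cycle, which is continuous except on filaments. A closed contour $C$ has the integer charge $Q(C)=\frac{1}{2\pi}\oint_C d\phi$. Winfree and Strogatz showed that the twist of the phase along closed filaments is fixed by their knotting and linking \cite{Winfree}. Related constraints are known for scroll waves pinned to obstacles \cite{Pertsov} and for spirals on surfaces with holes \cite{Davidsen}. These results concern the phase outside the rotor core.

Twistons were found by Fenton and Karma as localized twist traveling along a filament in anisotropic tissue \cite{Fenton}. For optical vortices, Dennis showed that a non-circular core has its own quantized rotation along a closed vortex line, called twirl, which can be that of a M\"obius band \cite{Dennis}. We compare this quantity with ours in Sec.~\ref{sec:relation}.

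\subsection{Overview of phase defects and their strings}

The linear core of a cardiac rotor can be viewed as a discontinuity of the phase \cite{Tomii,Arno:2021,Kabus}. In three dimensions (3D), this is a phase defect surface, whose rim is the pivot curve. Pivots carry a charge $\pm\frac12$ that records the sense in which the wave turns around them \cite{Arno:feynman,Arno:strings}.

We parameterize the cycle so that wave fronts lie at $\phi=0$ and wave backs at $\phi=\pi$. Heads and tails are the curves where fronts and backs end on the defect. A head twiston is thus a point of a pivot curve with $\phi=0$, and a tail twiston is one with $\phi=\pi$.

\section{Mathematical methods\label{sec:methods}}

\subsection{Patterns and histories}

Let $X$ be a closed oriented three-dimensional manifold. For a bounded defect in $\RR^3$, the phase can be made constant far away and we take $X=S^3$. Bounded media are reduced to closed $X$ in Sec.~\ref{sec:surface}.

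A \emph{pattern} consists of a compact, piecewise smooth two-dimensional complex $\Sigma\subset X$, the defect, and a continuous phase $\phi:X\setminus\Sigma\to\RR/2\pi\mathbb{Z}$. Except at finitely many \emph{nodes}, $\Sigma$ looks locally like a plane, called a \emph{sheet}, or like $k$ half-planes with a common \emph{edge}. The edge is a \emph{pivot} if $k=1$ and a \emph{joint} if $k\ge3$. Edges and nodes form a graph $G$, which may contain closed loops. We require two properties:
\begin{itemize}
\item[(P1)] At each $x\in\Sigma$, the phase has a limit from every local component of $X\setminus\Sigma$.
\item[(P2)] The limits on the two sides of a sheet are different, also where the sheet meets a joint.
\end{itemize}
Property (P2) says that a sheet is a true discontinuity. It is not imposed at pivots or nodes. On crossing a sheet, the phase increases by a \emph{jump} $\delta\in(0,2\pi)$. The reverse crossing has jump $2\pi-\delta$. We write $\Phi(x)$ for the set of limiting phases at $x$. It has one element off $\Sigma$ and on pivots, and two on sheets.

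A pattern is \emph{unbranched} if $\Sigma$ is a smooth embedded surface with boundary. This surface may be disconnected, knotted or non-orientable. Three phases are \emph{equilateral} if they are spaced by $2\pi/3$. A pattern is \emph{regular} if all joints have $k=3$, no joint point is equilateral, and at each node $\Phi$ lies in an open half circle. Unbranched patterns are regular. The node condition holds at the tip of a side branch, where two phases meet, unless these are exactly opposite.

A \emph{history} is a phase defined on a dense subset of a compact oriented four-dimensional space-time $Y$. Here $\Phi(y)$ is the set of all limit points of $\phi(y')$ as $y'\to y$. We assume no evolution equation and no list of allowed reconnections.

\subsection{Tools from differential topology}

The degree of a map $W:X\to\CC^2\setminus\{0\}$ is that of $W/|W|$, with $S^3$ oriented as the boundary of the unit ball. We use two textbook results \cite{GP}. First, if $Y$ is compact, oriented and connected, a map $\dd Y\to\CC^2\setminus\{0\}$ extends over $Y$ if and only if its degree is zero (Hopf's extension theorem). Second, a smooth map that is transverse to a submanifold near $\dd Y$ can be made transverse everywhere by a small perturbation away from $\dd Y$.

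We also need a standard way of counting a degree. Let $T$ be a neighborhood of $G$ made of balls around the nodes and tubes around the edges. Every edge $e$ is given an orientation, and a \emph{meridian} is a small right-handed loop around it.

\begin{lemma}\label{lem:count}
Let $(f,g):X\to\CC^2\setminus\{0\}$ be continuous. Suppose that $g$ vanishes only in the interior of $T$ and winds $\mu_e$ times around the tube of $e$. Let $\chi:T\to S^1\subset\CC$ be continuous, with $f$ not a negative multiple of $\chi$ at any zero of $g$. Then
\begin{equation}
\deg(f,g)=\sum_e\frac{\mu_e}{2\pi}\int_e d\arg\chi .
\end{equation}
\end{lemma}

\pf The hypotheses survive small perturbations, so we may take $f,g$ smooth with $0$ a regular value of $g$. Then $L=g^{-1}(0)$ is a union of closed curves in $T$, which we orient so that $g$ winds positively around them. Counting the preimages of a regular value $(e^{i\theta},0)\in S^3$ shows that the degree is the winding number of $f$ along $L$. This equals the winding number of $\chi$ along $L$. Finally, $L$ has intersection number $\mu_e$ with a cross-section of the tube of $e$, so it is homologous in $T$ to $\sum_e\mu_e e$. \epf

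\section{Definition of the charges from a state-space viewpoint\label{sec:charges}}

\subsection{Topological structures}

\subsubsection{Co-dimension 2: pivots and joints form a conserved current}

Let $C$ be a loop that avoids $G$ and crosses the sheets transversally, with jumps $\delta_j$. We extend the classical charge to such loops by
\begin{equation}\label{eq:q}
q(C)=\frac{1}{2\pi}\Big[\int_C d\phi+\sum_j(\delta_j-\pi)\Big],
\end{equation}
where the integral collects the continuous changes of $\phi$. If $C$ avoids $\Sigma$, then $q=Q$. The charge $P_e$ of an oriented edge is the value of $q$ on its meridian.

Around a pivot, the continuous change of $\phi$ is a small number $\epsilon\neq0$, and $\epsilon+\delta$ is $0$ or $2\pi$. Hence $P_e=\frac12\operatorname{sgn}\epsilon$, which is the pivot charge of Refs.~\cite{Arno:feynman,Arno:strings} up to an overall sign convention. Around a joint with $k=3$, the limiting jumps add up to $2\pi$ or $4\pi$, depending on the cyclic order of the phases. The joint then has $P_e=-\frac12$ or $+\frac12$, respectively. This realizes the suggestion in Ref.~\cite{Arno:strings} to treat joints as quasi-particles.

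\begin{theorem}\label{th:current}
In every pattern, $2P_e$ is an integer that is constant along each edge. At each node, the charges of the edges, all oriented outward, add up to zero. Thus $\PP=\sum_eP_e\,e$ is a closed current. For $X=S^3$,
\begin{equation}\label{eq:ampere}
q(C)=\Lk(C,\PP),
\end{equation}
where $\Lk$ is the linking number.
\end{theorem}

\pf The quantity $\delta-\pi$ changes sign when the crossing is reversed, like the jump of a real function. Near any sheet point there is therefore a real function with this jump. A partition of unity on $X\setminus G$ gives a real function $\alpha$ on $X\setminus\Sigma$ that jumps by $\delta-\pi$ across every sheet. Put
\begin{equation}\label{eq:kappa}
\kappa=e^{i(\phi-\alpha)},\qquad h=\kappa^2 .
\end{equation}
Since $\phi-\alpha$ jumps by $\pi$, the function $\kappa$ changes sign across each sheet, and $h$ is continuous on $X\setminus G$. Along $C$, the continuous changes of $\alpha$ add up to $-\sum_j(\delta_j-\pi)$. The winding number of $h$ along $C$ is therefore $2q(C)$.

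Hence $2q$ is an integer that depends only on the homology class of $C$ in $X\setminus G$. The meridians of the edges leaving a node together bound a punctured sphere around that node, so their charges add up to zero. In $S^3$, the meridians generate $H_1(S^3\setminus G)$, and both sides of Eq.~\eqref{eq:ampere} agree on them. \epf

\subsubsection{Co-dimension 3: the twiston number}

Consider a regular pattern. For three phases $\phi_j$, we write $z_j=e^{i\phi_j}$ and
\begin{equation}
s_1=z_1+z_2+z_3,\qquad s_2=z_1z_2+z_2z_3+z_3z_1,\qquad s_3=z_1z_2z_3 .
\end{equation}
Since $|z_j|=1$, we have $s_2=s_3\bar s_1$. If $s_1$ or $s_2$ vanishes, both do, and the $z_j$ are the three roots of $z^3=s_3$. So $s_1$ and $s_2$ vanish exactly for equilateral phases.

On each edge we define the \emph{string phase} $\psi$ as the circular mean of the phases that meet there. On a pivot this is the local phase, and on a joint it is $\arg s_1$. At a node, we prolong $\psi$ on each incident edge to one common value, staying inside the half circle that contains $\Phi$. The \emph{twiston number} is
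\begin{equation}\label{eq:N}
N=\sum_e\frac{2P_e}{2\pi}\int_e d\psi .
\end{equation}
By Theorem~\ref{th:current}, this is the winding number of $\psi$ along the closed integer current $2\PP$. It is an integer, and the values chosen at the nodes drop out.

Orient the edges so that $P_e=+\frac12$. We give a head twiston the sign $+1$ if $\psi$ increases through $0$ along the edge and $-1$ if it decreases, and we count such passages on joints and at nodes as twistons too. A winding number equals the signed number of passages through any given value. Therefore, whenever these counts are finite,
\begin{equation}
N=\text{signed number of head twistons}=\text{signed number of tail twistons}.
\end{equation}
Reversing the orientation of $X$ reverses all $P_e$, so mirror images have opposite $N$.

\subsection{An order parameter that does not vanish on defects}

The local average of $e^{i\phi}$ vanishes in a sheet whose sides have opposite phases. This is where a classical filament is detected. The average of $e^{2i\phi}$ does not vanish there, which suggests using both:
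\begin{equation}\label{eq:m}
\gamma(\phi)=(e^{i\phi},e^{2i\phi}),\qquad \mm=(m_1,m_2)=\langle\gamma(\phi)\rangle\in\CC^2 .
\end{equation}
Such moments are familiar from coupled oscillators \cite{Daido}. We call a point $y$ of a pattern or history \emph{balanced} if $0$ lies in the convex hull of $\gamma(\Phi(y))$.

\begin{lemma}\label{lem:balanced}
(a) A point with at most three phases is balanced if and only if it has three equilateral phases. (b) A point whose phases lie in a closed arc shorter than $4\pi/3$ is not balanced.
\end{lemma}

\pf (a) List the phases as a triple, with repetition if needed. Each $z_j$ satisfies $z_j^2=s_1z_j-s_2+s_3\bar z_j$. Averaging with any weights gives
\begin{equation}\label{eq:identity}
m_2=s_1m_1-s_2+s_3\bar m_1 .
\end{equation}
So $\mm=0$ forces $s_2=0$. Conversely, equilateral phases with equal weights give $\mm=0$.

(b) After a shift of the phase, the arc is centered at $0$. On it, $\cos\phi-\cos2\phi=(1-\cos\phi)(1+2\cos\phi)$ is positive except at $\phi=0$. An average with $\mm=0$ would have all its weight at $\phi=0$, where $\gamma\neq0$. \epf

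In particular, a regular pattern has no balanced points. Take any pattern or history without balanced points, and let $K_\eta(y)$ be the closed convex hull of the values of $\gamma(\phi)$ within distance $\eta$ of $y$. Every point has a neighborhood in which $\gamma(\phi)$ stays in a closed half-space that excludes the origin. By compactness, there is an $\eta>0$ with $0\notin K_\eta(y)$ for all $y$.

We fix such an $\eta$ and call a continuous map $\mm$ with $\mm(y)\in K_\eta(y)$ a \emph{smoothing}. Smoothings are obtained by local averaging or by a fine partition of unity. Because $K_\eta(y)$ is convex, linear interpolation between two smoothings never passes through zero. All smoothings of a pattern thus have the same degree.

\section{Topological classification of 3D excitation patterns\label{sec:3D}}

\subsection{Theory}

\subsubsection{The twiston number is a degree}

\begin{theorem}\label{th:degree}
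For every regular pattern and every smoothing $\mm$ of it, $N=\deg\mm$. If $\mm$ is smooth and $\mathbf{n}=\mm/|\mm|$ is viewed as a unit vector in $\RR^4$, then
\begin{equation}\label{eq:skyrme}
N=\frac{1}{2\pi^2}\int_X\det(\mathbf{n},\dd_x\mathbf{n},\dd_y\mathbf{n},\dd_z\mathbf{n})\,dx\,dy\,dz .
\end{equation}
\end{theorem}

\pf We build one explicit smoothing and deform its second component into a function $g$ that vanishes only near the edges. Lemma~\ref{lem:count} then gives the degree.

\emph{Step 1: an explicit smoothing.} Choose small balls around the nodes and then thin tubes around the edges, with union $T$. Outside $T$, give each sheet a thin collar with coordinates $(p,\nu)$, where $p$ lies on the sheet and $-1\le\nu\le1$. We compose $\phi$ with a small radial map that collapses the joint tubes onto their axes. After this, $\phi$ equals its limit on the axis throughout each wedge of each cross-section of a joint tube.

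To every point outside the balls and pivot tubes, we assign up to three unit complex numbers $z_j$ with weights $w_j\ge0$ that add up to one:
\begin{itemize}
\item Outside $T$ and the collars, $z_1=e^{i\phi}$ and $w_1=1$.
\item In a collar, $z_{1,2}=e^{i\phi(p,\mp1)}$ and $w_{1,2}=(1\mp\nu)/2$. By (P2), $z_1\ne z_2$ if the collar is thin.
\item In a joint tube, the $z_j$ come from the three wedges. The two previous cases give the weights on the boundary of a cross-section. We interpolate them linearly along radii to $(\frac13,\frac13,\frac13)$ on the axis.
\end{itemize}
Define
\begin{equation}\label{eq:g}
m_1=\sum_jw_jz_j,\qquad m_2=\sum_jw_jz_j^2,\qquad g=2\sum_jw_j^2z_j^2-m_1^2 .
\end{equation}
These expressions do not depend on the labeling and are continuous. We extend $\mm$ and $g$ linearly along radii, first over the pivot tubes and then over the balls. On the axis or at the center we take $g=0$ and $\mm\in\gamma(\Phi)$. If balls, tubes and collars are small enough, $\mm$ is a smoothing of the original pattern. In the pivot tubes and balls, $m_1$ is an average over an open half circle, so $m_1\neq0$ there.

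\emph{Step 2: $(m_1,m_2)$ and $(m_1,g)$ have the same degree.} It suffices to show that $(1-\tau)m_2+\tau g\neq0$ for $0\le\tau\le1$ wherever $m_1=0$. In a collar, $m_1=0$ forces $z_2=-z_1$ and $w_1=w_2=\frac12$, so that $m_2=g=z_1^2$.

In a joint tube, let $\{j,k,l\}=\{1,2,3\}$. For $m_1=0$, Eq.~\eqref{eq:identity} gives $m_2=-s_3\sum_l\bar z_l$. Moreover, $g=m_1^2-4\sum_{j<k}w_jw_kz_jz_k=-4s_3\sum_lw_jw_k\bar z_l$. Hence
\begin{equation}
(1-\tau)m_2+\tau g=-s_3\sum_lc_l\bar z_l,\qquad c_l=1-\tau+4\tau w_jw_k .
\end{equation}
The $c_l$ are non-negative and not all zero, since at least two weights are positive. Three distinct points of the circle satisfy just one real linear relation up to scale, which here is $\sum_lw_lz_l=0$. If the sum above vanished, $c$ would be a positive multiple of $w$. But $w_1>w_2$ implies $c_1\le c_2$, and likewise for the other pairs. All weights would then be equal, so $s_1=0$, contrary to regularity.

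\emph{Step 3: the winding of $g$.} Outside $T$ and the collars, $g=e^{2i\phi}$. In a collar, $g=(w_1z_1-w_2z_2)^2$. As $\nu$ runs from $-1$ to $1$, the bracket moves along the chord from $z_1$ to $-z_2$, which misses the origin. Its argument changes by $\tilde\delta-\pi$, where $\tilde\delta\in(0,2\pi)$ is the phase difference between the faces of the collar. For a thin collar, $\tilde\delta$ is $\delta$ plus the continuous change of $\phi$ inside it. Thus $g$ vanishes only in the interior of $T$, and by Eq.~\eqref{eq:q} it winds $\mu_e=2P_e$ times around the tube of $e$.

\emph{Step 4: the direction of $m_1$ at the zeros of $g$.} Let $\chi=e^{i\psi}$ on each cross-section of a tube, and extend $\chi$ over each ball with values in the half circle of its node. In the pivot tubes and balls, $m_1$ and $\chi$ lie in a common open half-plane, so they are not opposite.

In a joint tube, put $a_j=\sqrt{w_j}\,e^{i\phi_j/2}$. Then
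\begin{equation}
g=(a_1+a_2+a_3)(a_1+a_2-a_3)(a_1-a_2+a_3)(a_1-a_2-a_3).
\end{equation}
The numbers $e^{i\phi_j/2}$ are pairwise independent over $\RR$. Their only real linear relation is $\sum_l\sin\frac{\phi_j-\phi_k}{2}\,e^{i\phi_l/2}=0$, with $(j,k,l)$ in cyclic order. So $g=0$ implies that $w_l$ is proportional to $|z_j-z_k|^2$. Then $m_1$ is a positive multiple of
\begin{equation}
\sum_l|z_j-z_k|^2z_l=2s_1-2s_3\sum_j\bar z_j^2=6s_1-2s_3\bar s_1^2 .
\end{equation}
Since $0<|s_1|<3$, we have $\re[(6s_1-2s_3\bar s_1^2)\bar s_1]\ge|s_1|^2(6-2|s_1|)>0$. Again $m_1$ is not opposite to $\chi=s_1/|s_1|$.

Lemma~\ref{lem:count} now turns $\deg(m_1,g)$ into Eq.~\eqref{eq:N}. Equation~\eqref{eq:skyrme} is the usual integral formula for the degree. \epf

\subsubsection{The twiston number is conserved\label{sec:cons}}

\begin{theorem}\label{th:cons}
If a history on $Y$ has no balanced points and restricts to a regular pattern on $\dd Y$, then this pattern has $N=0$. In particular, two regular patterns on $X$ that are joined by a history without balanced points have the same $N$.
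\end{theorem}

\pf A smoothing of the history maps $Y$ to $\CC^2\setminus\{0\}$, so its restriction to $\dd Y$ has degree zero. This restriction and a sufficiently fine smoothing of the boundary pattern both take values in the convex sets $K_\eta(y)$ of the history. They have the same degree, and Theorem~\ref{th:degree} gives $N=0$. For the second statement, take $Y=[t_0,t_1]\times X$, whose two ends have opposite orientations. \epf

The intermediate states need not be regular patterns. By Lemma~\ref{lem:balanced}(a), the theorem covers every creation, annihilation, merger, splitting or perforation of a defect at which at most two phases meet. It also covers the growth of side branches, as long as no joint becomes equilateral. Lemma~\ref{lem:balanced}(b) covers the growth sites of Ref.~\cite{Arno:strings}, where a front closes in on a back and the unexcited phases $[\pi,2\pi]$ accumulate at one point.

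The exception for equilateral joints is needed. On the surface that a joint sweeps out in space-time, $s_1$ is a complex function of two real variables, so it can have isolated simple zeros. When time passes such a zero, $\int_e d\arg s_1$ changes by $\pm2\pi$, and $N$ changes by $\pm1$ according to Eq.~\eqref{eq:N}. These \emph{equilateral events} create or absorb single twistons. They have co-dimension four, a type of structure whose existence was raised as a possibility in Ref.~\cite{Arno:strings}.

\subsubsection{All unbranched defects derive from one universal pattern}

To prove a converse of Theorem~\ref{th:cons}, we must turn maps into patterns. On $\CC^2\setminus\{0\}$, define
\begin{equation}\label{eq:universal}
\MM=\{(f,g):\re(\bar f\sqrt g)=0\},\qquad \Theta(f,g)=\arg(f+\sqrt g),
\end{equation}
where off $\MM$ the root is chosen so that $\re(\bar f\sqrt g)>0$. For $g\ne0$, the set $\MM$ is the smooth hypersurface on which $u=f/\sqrt g$ is imaginary. Near $g=0$, it is given by $g/f^2\in(-\infty,0]$. So $\MM$ is a hypersurface with boundary $\dd\MM=\{g=0\}$.

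On the two sides of $\MM$, the phase $\Theta$ tends to $\arg(f\pm\sqrt g)$. For $g\neq0$ these limits differ, because $f\pm\sqrt g$ are distinct numbers of equal modulus. At $\dd\MM$, the phase tends to $\arg f$. Consequently, a smooth map $W=(f,g):X\to\CC^2\setminus\{0\}$ that is transverse to $\MM$ and $\dd\MM$ gives an unbranched pattern $\Theta\circ W$ with defect $W^{-1}(\MM)$.

We can write $\Theta=\arg\sqrt g+\arg(1+u)$, with $|\arg(1+u)|<\pi/2$. The first term jumps by $\pi$ across $\MM$, so the second jumps by $\delta-\pi$. In Eq.~\eqref{eq:kappa} we may therefore take $\alpha=\arg(1+u)$ and $h=g/|g|$. The pivots are the zeros of $g$, their charge is half the winding of $g$, and their phase is $\arg f$. Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:NW}
N(\Theta\circ W)=\deg W .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $\Sigma\subset X$ be a compact smooth surface with oriented rim $\Gamma$. Let $\kappa:X\setminus\Sigma\to S^1$ be continuous and change sign across $\Sigma$, with $\kappa^2$ winding once along each meridian of $\Gamma$.
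(a) There is a smooth $W$, transverse to $\MM$ and $\dd\MM$, such that $\Theta\circ W$ has defect $\Sigma$, charge $+\frac12$ on $\Gamma$, and a phase that varies at a constant rate along each component of $\Gamma$.
(b) If $\kappa$ comes from a pattern $\phi$ through Eq.~\eqref{eq:kappa}, then $\phi$ can be deformed into $\Theta\circ W$ through patterns with defect $\Sigma$.
\end{lemma}

\pf (a) Around a component $\Gamma_i$, take tube coordinates $(\zeta,r,\vartheta)$. Here $\zeta$ runs over $2\pi$ along $\Gamma_i$, and $(r,\vartheta)$ are right-handed polar coordinates with $\Sigma$ at $\vartheta=\pm\pi$. The curve $\vartheta=0$ avoids $\Sigma$, so $\kappa$ has an integer winding $n_i$ along it. Hence $\kappa^2$ is homotopic on $X\setminus\Gamma$ to a smooth map that equals $e^{i(\vartheta+2n_i\zeta)}$ in the tubes. Following the square root along the homotopy gives $\kappa'=\kappa e^{i\xi}$, with $\xi$ real and continuous on $X\setminus\Gamma$. In the tubes, $\kappa'=\pm e^{i(\vartheta/2+n_i\zeta)}$. Put $\sqrt g=\sqrt\rho\,\kappa'$, where $\rho$ is smooth and positive on $X\setminus\Gamma$ and equals $r$ near $\Gamma$. Then $g$ is smooth and vanishes transversally on $\Gamma$.

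Next, choose a smooth complex function $u$ on $X\setminus\Sigma$ with $\re u>0$. We require that, after a change of sign on one side, $u$ is smooth across $\Sigma$ and $\re u$ has a non-zero normal derivative there. Local choices are $u=1$ away from $\Sigma$, the distance to $\Sigma$ near a sheet, and $u=r^{-1/2}e^{-i\vartheta/2}$ in the tubes. The requirements are convex, so a partition of unity gives a global $u$ that equals the last choice near $\Gamma$.

The product $f=u\sqrt g$ is smooth across $\Sigma$, since both factors change sign. Near $\Gamma_i$ it equals $\pm e^{in_i\zeta}$. So $W=(f,g)$ is smooth and nowhere zero, with $W^{-1}(\MM)=\Sigma$. The conditions on $\re u$ and on $g$ give transversality to $\MM$ and $\dd\MM$.

(b) Let $\phi'=\Theta\circ W$, with jump $\delta'$. Then $\phi'=\phi+v$, where the real function $v=\xi+\arg(1+u)-\alpha$ has jump $\delta'-\delta$. For $0\le\tau\le1$, the phase $\phi+\tau v$ has jump $(1-\tau)\delta+\tau\delta'\in(0,2\pi)$, so (P2) holds. At a rim point, $e^{iv}$ has a limit and the local complement of $\Sigma$ is connected. Hence $v$ has a limit there, and (P1) holds. \epf

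\subsubsection{The twiston number is the only invariant of unbranched defects}

We call a history \emph{unbranched} if its defect is a smooth hypersurface with boundary in space-time, with two phases on the hypersurface and one on its rim and elsewhere. In time slices, such a defect can still appear, split, merge and change its genus.

\begin{theorem}\label{th:complete}
Let $Y$ be connected. An unbranched pattern on $\dd Y$ extends to an unbranched history on $Y$ if and only if $N=0$. In particular, two unbranched patterns on a connected $X$ are joined by an unbranched history if and only if they have the same $N$.
\end{theorem}

\pf Necessity follows from Lemma~\ref{lem:balanced}(a) and Theorem~\ref{th:cons}. Suppose that $N=0$. On a collar of $\dd Y$, use Lemma~\ref{lem:normal}(b) to deform the pattern into $\Theta\circ W$. The integer $N$ is constant during this deformation, so $\deg W=0$ by Eq.~\eqref{eq:NW}. By Hopf's theorem, $W$ extends without zeros over the rest of $Y$. We take the extension smooth and constant in the collar direction near its boundary, and make it transverse, first to $\dd\MM$ and then to $\MM$. Then $\Theta\circ W$ completes the history, with defect $W^{-1}(\MM)$. \epf

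\subsubsection{The shape of a defect fixes its twistons}

Let $\Sigma\subset S^3$ be a compact smooth surface whose rim $\Gamma$ has oriented components $\Gamma_i$. Let $\Gamma_i'$ be the copy of $\Gamma_i$ pushed slightly outward, tangent to $\Sigma$.

\begin{theorem}\label{th:link}
Every such surface, with any orientation of its rim, is the defect of a pattern with charge $+\frac12$ on $\Gamma$. In all these patterns, the signed number of head twistons on $\Gamma_i$ is
\begin{equation}\label{eq:link}
N_i=\tfrac12\sum_j\Lk(\Gamma_i',\Gamma_j).
\end{equation}
The smallest possible number of head twistons is $\sum_i|N_i|$. The same holds for tail twistons, and one pattern attains both minima.
\end{theorem}

\pf The phase is continuous up to the rim, so its winding $N_i$ along $\Gamma_i$ equals $Q(\Gamma_i')$. Equation~\eqref{eq:ampere} with $\PP=\frac12\Gamma$ gives Eq.~\eqref{eq:link}. A phase with winding $N_i$ takes every value at least $|N_i|$ times, which is the lower bound.

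For existence, take a map $h:S^3\setminus\Gamma\to S^1$ with winding $\Lk(C,\Gamma)$ along every loop $C$. Half the solid angle subtended by $\Gamma$ provides its argument \cite{Binysh}. Continue $\sqrt h$ along paths, changing its sign at each crossing of $\Sigma$. The result $\kappa$ is single-valued, because $\Lk(C,\Gamma)$ has the same parity as the number of crossings of $C$ with $\Sigma$. Lemma~\ref{lem:normal}(a) gives a pattern whose phase varies at a constant rate on each $\Gamma_i$. After adding a generic constant to the phase, each $\Gamma_i$ carries exactly $|N_i|$ twistons of each type. \epf

\subsection{Applications to excitation patterns\label{sec:appl}}

\subsubsection{Twisted bands and the M\"obius scroll}

Consider an isolated scroll ring whose defect is a band with center line $C$, with the rim oriented along $C$. Let $n=\Lk(\Gamma,C)$. For a planar circle $C$, this is the signed number of half twists of the band. Within the band, $\Gamma$ is homologous to $2C$, so Eq.~\eqref{eq:link} gives
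\begin{equation}
N=n .
\end{equation}
Every integer thus occurs. By Theorem~\ref{th:complete}, each unbranched pattern in $S^3$ can evolve, through unbranched histories, into a circular band with exactly one value of $n$. Classical phase analysis does not distinguish these rings. For every contour $C'$ outside a solid torus containing the band, Eq.~\eqref{eq:ampere} gives $Q(C')=\Lk(C',C)$, whatever the value of $n$.

For a M\"obius band, $n$ is odd. The number of transversal crossings of heads with the rim is then odd as well. Ref.~\cite{Arno:strings} describes its half-twisted scroll as having two such crossings, which is not possible for an isolated band under (P1) and (P2). The minimal M\"obius scroll has one head twiston and one tail twiston. Equation~\eqref{eq:universal} gives it in closed form on the sphere $|f|^2+|g|^2=1$. Its defect is the M\"obius band
\begin{equation}
(f,g)=(e^{i\zeta}\cos\beta,\,-e^{2i\zeta}\sin\beta),\qquad 0\le\beta\le\pi,
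\end{equation}
and the phase on the rim $g=0$ is $\arg f$. Stereographic projection from a point off the band places this pattern in $\RR^3$.

Since $N\neq0$, an isolated M\"obius scroll cannot arise from rest, disappear, or become an untwisted ring in the bulk without passing through a balanced point. Two distant M\"obius scrolls with $n=1$ and $n=-1$ can annihilate through an unbranched history.

\subsubsection{Knotted pivot curves}

Let $\Sigma\subset S^3$ be a connected surface with non-empty oriented boundary $\Gamma$. Gordon and Litherland \cite{GL} defined a symmetric bilinear form $\mathcal{G}$ on $H_1(\Sigma)$ and proved that the signature of the link $\Gamma$ is $\sigma(\Gamma)=\operatorname{sign}\mathcal{G}-\frac12\sum_{i,j}\Lk(\Gamma_i',\Gamma_j)$. In this convention, the right-handed trefoil has $\sigma=-2$. If $\Sigma$ is the whole defect, Eq.~\eqref{eq:link} identifies their correction term with the twiston number. Therefore
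\begin{equation}
N=\operatorname{sign}\mathcal{G}-\sigma(\Gamma),\qquad |N+\sigma(\Gamma)|\le b_1(\Sigma),
\end{equation}
where $b_1$ is the first Betti number. For example, a defect bounded by one unknotted pivot curve needs at least $|N|$ independent cycles to carry the charge $N$.

\subsubsection{Constraints from endo- and epicardial recordings\label{sec:surface}}

Let the medium $\Omega$ be compact and connected, with smooth boundary $\dd\Omega$, which includes the surfaces of any obstacles. A recording on $\dd\Omega$ between $t_0$ and $t_1$ is itself a 3D pattern, with coordinates $(x,y,t)$, where the surface is viewed from outside. Its edges are the paths of the surface pivots and joints. Its head twistons are the instants at which their string phase passes $0$. For a pivot, this is the moment when a head turns around it. The signed count of these events is
\begin{equation}\label{eq:S}
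S=\sum_{\rm events}2P\,\operatorname{sgn}\frac{d\psi}{dt},
\end{equation}
with passages at nodes included as in Eq.~\eqref{eq:N}.

The boundary of $Y=[t_0,t_1]\times\Omega$, with corners rounded, is a closed three-dimensional manifold. It consists of the final state together with the initial state and the recording, the last two with reversed orientation. Suppose that these form a regular pattern with finitely many head twistons, none on the seams. Let $N_h(t)$ be the signed number of head twistons inside the wall. If the history has no balanced point, Theorem~\ref{th:cons} gives
\begin{equation}\label{eq:balance}
N_h(t_1)-N_h(t_0)=S .
\end{equation}
The change in the hidden twiston count is thus determined by the surface recording, however the defects branch and reconnect in between.

For a periodic rhythm, we take $Y=S^1\times\Omega$ and count $S$ over one period. Theorems~\ref{th:cons} and \ref{th:complete} then give two statements:
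\begin{itemize}
\item An unbranched periodic recording has an unbranched continuation into the wall, with the same period, if and only if $S=0$.
\item If a regular periodic recording has $S\neq0$, every continuation with that period contains a balanced point. If at most three phases meet anywhere, this is a point with equilateral phases.
\end{itemize}
The condition $S=0$ does not follow from the charge neutrality of each frame. Indeed, placing a band with $n$ half twists in a small ball of $S^1\times\dd\Omega$, with constant phase outside, gives a periodic recording with $|S|=|n|$.

\subsubsection{Defects of finite thickness}

In solutions of reaction-diffusion equations, the phase varies steeply across a defect but does not jump. One can still define $\mm$ by averaging over a fixed non-negative kernel that is wider than the defect. If $\mm$ is continuous in space and time, its degree on $X$ is constant as long as $\mm\ne0$.

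The following local criterion ensures this. Suppose that all but a fraction $p$ of the kernel weight has its phase within $\epsilon$ of one of two values $a$ and $b$, which may depend on position and time. The function
\begin{equation}
A(\phi)=[1-\cos(\phi-a)][1-\cos(\phi-b)]
\end{equation}
is at most $\epsilon^2$ near $a$ and $b$, and at most $4$ elsewhere. Hence $\langle A\rangle\le\epsilon^2+4p$. On the other hand, $A$ is a trigonometric polynomial of degree two, so $\mm=0$ implies $\langle A\rangle=1+\frac12\cos(a-b)\ge\frac12$. The degree is therefore exactly conserved whenever
\begin{equation}
\epsilon^2+4p<\tfrac12
\end{equation}
holds throughout the evolution.

\section{Discussion\label{sec:discussion}}

\subsection{Relation with other works and disciplines\label{sec:relation}}

\subsubsection{Topological models of excitation}

Phase defect surfaces, half-integer pivot charges, twistons as head-pivot crossings and the M\"obius scroll all come from the work of Arno and co-workers \cite{Arno:2021,Arno:feynman,Arno:strings}. We have added the charge of joints, the conservation law for twistons together with its sources, and the classification of unbranched defects. We are not aware of an earlier statement of these results. Equation~\eqref{eq:link} is a counterpart of the Winfree-Strogatz constraint \cite{Winfree}, with filaments replaced by half-charged pivot curves. Helicity invariants for excitable media, defined from a pair of smooth state variables, have also been proposed \cite{Trueba}.

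\subsubsection{Related ideas in physics and mathematics}

The closest earlier quantity that we know is the phase twirl of Dennis \cite{Dennis}, which measures the winding of the phase relative to the axes of an elliptical vortex core. For a band, $N$ is analogous to twice the total phase twirl, and balanced points are analogous to places where the core becomes circular. Twirl is defined along a given vortex line. The present theory applies to defect surfaces of any topology, including their branching and reconnection.

Walls bounded by strings are known in field theory \cite{Kibble}. In two-component condensates, a Skyrme charge is the winding of one component along a vortex of the other \cite{Ruostekoski}, as in Lemma~\ref{lem:count}. Square roots like that in Eq.~\eqref{eq:universal} produce the surfaces bounded by exceptional lines in non-Hermitian band theory \cite{Carlstrom}.

The appearance of $S^3$ reflects a known fact: the probability measures on a circle with at most two atoms form a three-sphere \cite{Kallel}. This sphere bounds the convex hull of the curve $\gamma$, a Carath\'eodory orbitope \cite{Sanyal}. Criteria similar to Lemma~\ref{lem:balanced} are used for metric thickenings of the circle \cite{Adams}. The proof of Theorem~\ref{th:complete} follows the Pontryagin-Thom method, with $\MM$ as the universal defect.

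\subsection{Limitations and outlook of the formalism}

\subsubsection{Topology versus dynamics}

The conservation law holds for any dynamics that meets its hypotheses. The existence statements construct phase fields, and we do not claim that a particular reaction-diffusion model realizes them or that they are stable. We report no simulations. In particular, we do not know how often balanced points occur in tissue. A circular core is balanced along its whole filament, so the protection is specific to the linear-core regime.

\subsubsection{Choice of phase and higher junctions}

The phase must be continuous across wave fronts, as for the phase based on local activation times \cite{Arno:2021,Kabus}. For unbranched patterns, $N$ is unchanged by a reparameterization of the cycle. For branched patterns, the equilateral condition depends on the parameterization, and each fixed choice gives its own conservation law.

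Theorem~\ref{th:current} holds for all joints and nodes, and $\deg\mm$ is conserved whenever no point is balanced. We identified this degree with a count of twistons only for regular patterns. Joints of four or more sheets, and nodes with widely spread phases, may require extra local terms.

\subsection{Outlook on cardiac applications}

Equation~\eqref{eq:skyrme} needs only two filtered fields, so $N$ can be evaluated in a simulation without tracking heads or pivots. The zeros of $\mm$ in space-time then locate the events that change it. Equation~\eqref{eq:S} uses surface data only. It does require the whole boundary of the tissue, or of a chosen part of it, which current clinical recordings seldom provide. Where such data exist, a non-zero count over one period is evidence of an event in the wall at which at least three phases meet.

\section{Conclusion\label{sec:conclusion}}

The pivots and joints of phase defect surfaces form a closed current, and the signed number of twistons on it is the degree of a map to the three-sphere. This number changes only at the medium boundary or at balanced points, the simplest of which is a joint with three equally spaced phases. It classifies unbranched defects completely, protects the M\"obius scroll, and links turning events on the cardiac surface to the pattern inside the wall.

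\end{document}
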